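\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}

\title{Seymour's second neighborhood inequality\\ along cycles and walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seymour's second neighborhood conjecture, proved in 2026, asserts that every oriented digraph has a vertex $v$ with $|N^{++}(v)|\ge|N^+(v)|$. The constant factor $1$ is optimal. We strengthen the theorem by showing that every oriented digraph without a sink has a directed cycle on which the inequality holds on average. More strongly, every vertex starts a walk along which all partial sums of $|N^{++}|$ dominate those of $|N^+|$, once the out-degree of the first vertex is left out. Both results extend to the weighted two-relation inequality of Chang, Feng and Zhao. The cycle cannot in general be chosen to be induced.
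\end{abstract}

\section{Introduction}

All digraphs in this paper are finite and nonempty, and have no loops or parallel arcs. A digraph is \textit{oriented} if it has no directed cycle of length two. For a vertex $v$, let $N^+(v)$ and $N^{++}(v)$ be the sets of vertices at directed distance exactly one and exactly two from $v$, and let $d^+(v)$ and $d^{++}(v)$ be their sizes. We write $d^-(v)$ for the in-degree of $v$. A \textit{sink} is a vertex of out-degree zero. Walks are directed and may repeat vertices, and a walk is \textit{maximal} if it is infinite or ends at a sink. Following Huang and Peng~\cite{hp}, we call $v$ a $\mu$-\textit{Seymour vertex} if $d^{++}(v)\ge\mu d^+(v)$.

Seymour conjectured that every oriented digraph has a $1$-Seymour vertex (see~\cite{dl}). Fisher~\cite{fisher} proved this for tournaments by linear programming duality, and Havet and Thomass\'e~\cite{ht} reproved it with median orders. For general oriented digraphs, Chen, Shen and Yuster~\cite{csy} obtained a $0.657298$-Seymour vertex, and Huang and Peng~\cite{hp} raised the constant to $0.715538$. The conjecture itself was settled in a recent preprint of OpenAI.

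\begin{theorem}[\cite{oai}]\label{snc}
Every oriented digraph has a $1$-Seymour vertex.
\end{theorem}

Bourneuf, Charbit, Coulomb and Thomass\'e~\cite{bcct} gave a short proof, and announced that there are at least two such vertices when there is no sink. Chang, Feng and Zhao~\cite{cfz} then proved a generalization to two relations, stated below as Theorem~\ref{cfzthm}.

Directed cycles show that the constant $1$ cannot be increased. Our goal is to improve Theorem~\ref{snc} by replacing the single vertex with a whole cycle. Some hypothesis is needed for a cycle to exist, and a sink already satisfies Theorem~\ref{snc} trivially, so we exclude sinks.

\begin{theorem}\label{cycle}
Every oriented digraph without a sink has a directed cycle $\Gamma$ such that
\[
\sum_{v\in V(\Gamma)}d^{++}(v)\ \ge\ \sum_{v\in V(\Gamma)}d^{+}(v).
\]
\end{theorem}

Here, as always, degrees are taken in the whole digraph. The theorem is sharp. Replace the vertices of a directed cycle of length at least three by independent sets of arbitrary sizes, and its arcs by complete sets of arcs. Then every directed cycle attains equality.

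We also prove a stronger form, which says something about every vertex.

\begin{theorem}\label{walk}
Let $D$ be an oriented digraph.
\begin{enumerate}
\item[(a)] Every vertex $v_0$ starts a maximal walk $v_0,v_1,\dots$ such that, for every index $t$ of the walk,
\[
\sum_{i=0}^{t}d^{++}(v_i)\ \ge\ \sum_{i=1}^{t}d^{+}(v_i).
\]
\item[(b)] There are integers $y(v)$ with $0\le y(v)\le d^+(v)$ such that every vertex $v$ that is not a sink has an out-neighbor $v'$ with
\[
d^{++}(v)\ \ge\ d^+(v)-y(v)+y(v').
\]
\end{enumerate}
\end{theorem}

Part (b) interpolates between two familiar reasons for a second neighborhood to be large. In a digraph without transitive triangles, $N^+(v')\subseteq N^{++}(v)$ for every out-neighbor $v'$ of $v$, and $y=d^+$ works. In a regular tournament, $y=0$ works. Theorem~\ref{snc} is recovered from (b) by choosing $v$ with $y(v)$ minimum, and Theorem~\ref{cycle} by following the arcs $v\to v'$ until a vertex repeats. No positive multiple of $d^+(v_0)$ can be added to the right side of (a): if $D$ is a directed cycle together with a vertex $v_0$ dominating it, then equality holds for every $t$.

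Our results hold in the setting of~\cite{cfz} as well. For relations $A,B\subseteq V\times V$, write $A(v)=\{x:(v,x)\in A\}$ and $A(S)=\bigcup_{v\in S}A(v)$. Let $A^\top$ be the transpose of $A$, let $AB$ be the relation with $(AB)(v)=B(A(v))$, and let $\Delta$ be the diagonal of $V\times V$. A \textit{weighting} is a function $w:V\to\R_{\ge0}$, and $w(S)$ denotes the total weight of a set $S$. The following theorem was conjectured by Lim~\cite{lim}.

\begin{theorem}[\cite{cfz}, Theorem~1.5]\label{cfzthm}
Let $A$ and $B$ be reflexive relations on a finite nonempty set $V$ with $A\cap B^\top=\Delta$. Let $C=AB\cup BA$, let $w$ be a weighting, and put
\[
\sigma(v)=w(C(v))+w(v)-w(A(v))-w(B(v)).
\]
Then $\sigma(v)\ge0$ for some $v\in V$.
\end{theorem}

The case $A=B$ is the weighted form of Theorem~\ref{snc}. It follows from Theorem~\ref{snc} by replacing vertices with independent sets and passing to a limit.

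\begin{theorem}\label{general}
In the setting of Theorem~\ref{cfzthm}, let $D$ be the digraph on $V$ with arc set $(A\cup B)\setminus\Delta$.
\begin{enumerate}
\item[(a)] If $D$ has no sink, then it has a directed cycle $\Gamma$, possibly of length two, with $\sum_{v\in V(\Gamma)}\sigma(v)\ge0$.
\item[(b)] Every vertex $v_0$ starts a maximal walk $v_0,v_1,\dots$ in $D$ such that, for every index $t$ of the walk,
\[
w\bigl(A(v_0)\cap B(v_0)\bigr)-w(v_0)+\sum_{i=0}^{t}\sigma(v_i)\ \ge\ 0.
\]
\end{enumerate}
\end{theorem}

Our proof uses Theorem~\ref{cfzthm} as an input and does not reprove it. For Theorems~\ref{cycle} and~\ref{walk}, only the case $A=B$ is used, so they depend only on Theorem~\ref{snc}.

The idea is to prove the statements on cycles and on walks together, by induction, while letting the weights vary. If the worst weighting is positive everywhere, then duality produces a counterexample to Theorem~\ref{cfzthm} with all arcs reversed. If some weight vanishes, we cannot just delete the vertex, since this may create sinks. Instead, we show that good cycles in smaller digraphs yield good walks in the whole digraph. This step adapts the set-growing argument of Seacrest~\cite[Lemma~4]{subset}, which also appears in~\cite{hp,oai}. The new ingredient is a potential that keeps the growing set free of sinks. Potentials of this kind are standard in the study of walks with energy constraints~\cite{energy}. The use of duality to reverse the arcs goes back to Fisher~\cite{fisher}; see also~\cite{arcweighted}.

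Section~\ref{sec_red} reduces the existence of walks to that of cycles. Section~\ref{sec_proof} carries out the induction and proves the three theorems. Section~\ref{sec_rem} gives some consequences, shows that several further strengthenings are false, and lists what remains open.

\section{Reduction to cycles}\label{sec_red}

\subsection{Systems}

A \textit{system} consists of a finite nonempty set $V$ and reflexive relations $A\subseteq B$ on $V$ with $A\cap B^\top=\Delta$. Its \textit{digraph} $D$ has arc set $B\setminus\Delta$, and the words arc, out-neighbor, sink and walk refer to $D$. We put $C=AB\cup BA$, so that $B\subseteq C$. The definitions give
\begin{equation}\label{basic}
A(x)\subseteq C(v)\setminus\{v\}\qquad\text{whenever $x$ is an out-neighbor of $v$.}
\end{equation}
Given a weighting $w$, define
\[
a(v)=w\bigl(A(v)\setminus\{v\}\bigr),\qquad
c(v)=w\bigl(C(v)\setminus B(v)\bigr),\qquad
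s(v)=c(v)-a(v).
\]
We call $s(v)$ the \textit{surplus} of $v$. It equals the quantity $\sigma(v)$ of Theorem~\ref{cfzthm}, and it is zero at a sink. For a directed cycle $\Gamma$, let $s(\Gamma)$ be the sum of the surpluses of its vertices.

The example to keep in mind is an oriented digraph, with $A(v)=B(v)=\{v\}\cup N^+(v)$ and all weights equal to $1$. In that case $a=d^+$ and $c=d^{++}$.

Restricting $A$, $B$ and $w$ to a nonempty set $S\subseteq V$ gives a weighted system with digraph $D[S]$. We denote its surplus function by $s_S$. For $u\in S$, restriction removes exactly $w(A(u)\setminus S)$ from $a(u)$, and at least $w(C(u)\setminus(B(u)\cup S))$ from $c(u)$. Hence
\begin{equation}\label{restrict}
s(u)\ \ge\ s_S(u)+w\bigl(C(u)\setminus(B(u)\cup S)\bigr)-w\bigl(A(u)\setminus S\bigr).
\end{equation}

Finally, a maximal walk $v_0,v_1,\dots$ is \textit{good} if
\[
a(v_0)+\sum_{i=0}^{t}s(v_i)\ \ge\ 0\qquad\text{for every index $t$ of the walk.}
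\]

\subsection{A potential from the absence of good walks}

We first turn the absence of a good walk into a local condition.

\begin{lemma}\label{potential}
Suppose that no good walk starts at a vertex $z$ of a weighted system. Then there are a set $R\subseteq V$ containing $z$ and a function $e:R\to\R$ with $e(z)\ge a(z)$ and the following property.
\begin{enumerate}
\item[(P)] If $v\in R$ and $e(v)+s(v)\ge0$, then $v$ is not a sink, and every out-neighbor $x$ of $v$ satisfies $x\in R$ and $e(x)>e(v)+s(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite walk $W=(v_0,\dots,v_t)$ with $v_0=z$, put
\[
\ell(W)=t\qquad\text{and}\qquad E(W)=a(z)+\sum_{i<t}s(v_i).
\]
Call $W$ \textit{feasible} if $E(W')\ge0$ for every initial segment $W'$ of $W$, including $W$ itself. The walk consisting of $z$ alone is feasible.

A feasible walk that ends at a sink is good, since a sink has surplus zero. An infinite walk whose finite initial segments are all feasible is also good. So no feasible walk ends at a sink and, by K\"onig's lemma, there are only finitely many feasible walks. We may therefore choose $\varepsilon>0$ so small that, for every feasible walk $W$ with last vertex $v$,
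\[
E(W)+s(v)<0\quad\Longrightarrow\quad E(W)+\varepsilon\ell(W)+s(v)<0.
\]

Let $R$ be the set of last vertices of feasible walks. For $v\in R$, let $e(v)$ be the maximum of $E(W)+\varepsilon\ell(W)$ over the feasible walks $W$ ending at $v$. Then $z\in R$, $e(z)\ge a(z)$, and $R$ contains no sink.

Suppose that $v\in R$ and $e(v)+s(v)\ge0$, and let $W$ attain $e(v)$. The choice of $\varepsilon$ gives $E(W)+s(v)\ge0$. Thus appending any out-neighbor $x$ of $v$ to $W$ gives a feasible walk. It follows that $x\in R$ and $e(x)\ge e(v)+s(v)+\varepsilon$.
\end{proof}

\subsection{Growing a set without sinks}

The next lemma is the main step. Its hypothesis concerns only subsets of $U$, while its conclusion concerns the whole system. This is what will let the induction pass over vertices of weight zero.

\begin{lemma}\label{grow}
In a weighted system, let $U\subseteq V$ contain every vertex of positive weight. Suppose that for every nonempty $S\subseteq U$ such that $D[S]$ has no sink, $D[S]$ has a directed cycle $\Gamma$ with $s_S(\Gamma)\ge0$. Then a good walk starts at every vertex of $V$.
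\end{lemma}

\begin{proof}
Suppose that no good walk starts at $z$, and take $R$ and $e$ from Lemma~\ref{potential}. Put
\[
m=\max_{v\in R}\bigl(e(v)-a(v)\bigr).
\]
Since $e(z)\ge a(z)$, we have $m\ge0$. For $S\subseteq V$, let $b(S)=w(A(S)\setminus S)$. Call a nonempty set $S\subseteq R\cap U$ \textit{admissible} if
\[
e(v)>m+b(S)\qquad\text{for all }v\in S.
\]
We show that an admissible set exists, and that every admissible set is properly contained in another one. This is absurd, as $V$ is finite.

\medskip\noindent\textit{An admissible set exists.}
Let $r\in R$ attain $m$. Then $e(r)+s(r)=m+c(r)\ge0$. By (P), the set $X=B(r)\setminus\{r\}$ is a nonempty subset of $R$, and
\[
e(x)>m+c(r)\qquad\text{for all }x\in X.
\]
Put $S_0=X\cap U$. By~\eqref{basic}, every vertex of positive weight in $A(X)$ lies in $S_0$ or in $C(r)\setminus B(r)$. If $S_0$ were empty, then any $x\in X$ would satisfy $a(x)\le c(r)$, and hence $e(x)-a(x)>m$, contrary to the definition of $m$. So $S_0$ is nonempty. The same observation gives $b(S_0)\le c(r)$, and thus $S_0$ is admissible.

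\medskip\noindent\textit{Every admissible set can be enlarged.}
Let $S$ be admissible. If $v\in S$ had no out-neighbor in $S$, then $A(v)\setminus\{v\}\subseteq A(S)\setminus S$, because $A\subseteq B$. This would give $a(v)\le b(S)$ and $e(v)-a(v)>m$, which is impossible. Hence $D[S]$ has no sink, and by hypothesis it has a directed cycle $\Gamma$ with $s_S(\Gamma)\ge0$.

The sum of $e(u)+s_S(u)-e(x)$ over the arcs $(u,x)$ of $\Gamma$ equals $s_S(\Gamma)$. So we can fix an arc $(u,x)$ of $D[S]$ with
\[
e(u)+s_S(u)\ \ge\ e(x).
\]
Put
\[
\alpha=w\bigl(A(u)\setminus S\bigr)\qquad\text{and}\qquad
\beta=w\bigl(C(u)\setminus(B(u)\cup S)\bigr),
\]
and note that $\alpha\le b(S)$. By~\eqref{restrict} and the admissibility of $S$,
\[
e(u)+s(u)\ \ge\ e(x)-\alpha+\beta\ >\ m+b(S)-\alpha+\beta\ \ge\ 0.
\]
Thus (P) applies to $u$. Every out-neighbor $x'$ of $u$ lies in $R$ and satisfies
\begin{equation}\label{new}
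e(x')\ >\ e(x)-\alpha+\beta\ >\ m+b(S)-\alpha+\beta.
\end{equation}
Taking $x'=x$ in the first inequality shows that $\alpha>\beta\ge0$.

Now let $S'=S\cup(B(u)\cap U)$, which is a subset of $R\cap U$. It contains every vertex of positive weight in $A(u)\setminus S$. Since $\alpha>0$, this shows that $S'\ne S$. It also shows that
\[
w\bigl(A(S)\setminus S'\bigr)\ \le\ b(S)-\alpha.
\]
Moreover, $A(S'\setminus S)\subseteq C(u)$ by~\eqref{basic}, and a vertex of positive weight outside $S'$ lies outside $B(u)\cup S$. Hence $w(A(S'\setminus S)\setminus S')\le\beta$. Adding the two bounds, we obtain
\[
b(S')\ \le\ b(S)-\alpha+\beta\ <\ b(S).
\]
The inequality $e(v)>m+b(S')$ now holds for $v\in S$ because $S$ is admissible, and for $v\in S'\setminus S$ by~\eqref{new}. So $S'$ is admissible, as required.
\end{proof}

\section{Proof of Theorems~\ref{cycle}, \ref{walk} and~\ref{general}}\label{sec_proof}

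It remains to supply the cycles that Lemma~\ref{grow} asks for.

\begin{lemma}\label{syscycle}
If the digraph of a system has no sink, then for every weighting it has a directed cycle $\Gamma$ with $s(\Gamma)\ge0$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. A system on one vertex has a sink, so there is nothing to prove in that case. Consider a system without a sink, and assume the lemma for all smaller systems.

Write $s^w$ for the surplus under the weighting $w$, and $s^u$ for the surplus under the weighting that gives weight $1$ to the vertex $u$ and $0$ to all others. Then $s^w=\sum_u w(u)s^u$. The digraph $D$ has at least one directed cycle, so we may define
\[
\theta=\min_{w(V)=1}\ \max_{\Gamma}\ s^w(\Gamma),
\]
where $\Gamma$ ranges over the directed cycles of $D$. We must show that $\theta\ge0$. Suppose that $\theta<0$, let $w$ attain the minimum, and let $U=\{u:w(u)>0\}$.

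\medskip\noindent\textit{Case 1: $U=V$.}
By the minimax theorem, there is a probability distribution $(\lambda_\Gamma)$ on the directed cycles such that
\begin{equation}\label{dual}
\sum_\Gamma\lambda_\Gamma\, s^u(\Gamma)\ \ge\ \theta\qquad\text{for all }u\in V.
\end{equation}
The average of the left side with respect to $w$ is $\sum_\Gamma\lambda_\Gamma s^w(\Gamma)$, which is at most $\theta$. As every $w(u)$ is positive, equality holds in~\eqref{dual} for every $u$. Let $p(v)$ be the sum of $\lambda_\Gamma$ over the cycles through $v$. Then, for every $u\in V$,
\[
p\bigl(C^\top(u)\setminus B^\top(u)\bigr)-p\bigl(A^\top(u)\setminus\{u\}\bigr)
=\sum_{v\in V}p(v)s^u(v)=\theta<0.
\]
The relations $A^\top\subseteq B^\top$ form a system, and $A^\top B^\top\cup B^\top A^\top=C^\top$. We have just shown that every vertex of this system has negative surplus under the weighting $p$. This contradicts Theorem~\ref{cfzthm}.

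\medskip\noindent\textit{Case 2: $U\ne V$.}
The induction hypothesis applies to the restriction of the system to any nonempty $S\subseteq U$ for which $D[S]$ has no sink. So Lemma~\ref{grow} gives a good walk $v_0,v_1,\dots$ for the weighting $w$. This walk is infinite, because $D$ has no sink.

By repeatedly cutting out directed cycles, we can split the multiset $\{v_0,\dots,v_t\}$ into vertex sets of directed cycles and at most $|V|$ further vertices. The number of cycles tends to infinity with $t$, and each of them has surplus at most $\theta<0$. Hence $\sum_{i=0}^{t}s^w(v_i)\to-\infty$, and the walk is not good. This contradiction completes the proof.
\end{proof}

Restriction and transposition both preserve the condition $A=B$. So for systems with $A=B$, the proof above uses only the case $A=B$ of Theorem~\ref{cfzthm}.

\begin{proof}[Proof of Theorem~\ref{general}]
Put $A'=A\cap B$ and $B'=A\cup B$. These relations are reflexive, $A'\subseteq B'$, and
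\[
A'\cap B'^\top\ \subseteq\ (B\cap A^\top)\cup(A\cap B^\top)\ =\ \Delta.
\]
So they form a system, whose digraph is $D$. We have $A'B'\cup B'A'\subseteq AB\cup BA$, and
\[
w(A'(v))+w(B'(v))=w(A(v))+w(B(v))\qquad\text{for all }v\in V.
\]
Hence the surplus of each vertex $v$ in this system is at most $\sigma(v)$. Part (a) now follows from Lemma~\ref{syscycle}. That lemma also verifies the hypothesis of Lemma~\ref{grow} with $U=V$, which gives part (b).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{cycle} and~\ref{walk}]
Apply Theorem~\ref{general} with $A(v)=B(v)=\{v\}\cup N^+(v)$ and all weights equal to $1$. Then $\sigma=d^{++}-d^+$, and the two parts of that theorem are Theorem~\ref{cycle} and Theorem~\ref{walk}(a).

For Theorem~\ref{walk}(b), say that an integer $k\ge0$ \textit{suffices} for $v$ if some maximal walk $v=v_0,v_1,\dots$ satisfies $k+\sum_{i=0}^t\sigma(v_i)\ge0$ for every index $t$. Let $y(v)$ be the least integer that suffices for $v$. By part (a), it exists and is at most $d^+(v)$. If $v$ is not a sink, take a walk that witnesses $y(v)$, and let $v'=v_1$. Then $y(v)+\sigma(v)$ is a nonnegative integer that suffices for $v'$. Thus $y(v')\le y(v)+\sigma(v)$, which is the desired inequality.
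\end{proof}

\section{Concluding Remarks}\label{sec_rem}

We begin with some consequences. The \textit{girth} of a digraph is the length of its shortest directed cycle.

\begin{corollary}\label{conseq}
Let $D$ be an oriented digraph without a sink, and let $g$ be its girth.
\begin{enumerate}
\item[(a)] There are $g$ distinct vertices over which the sum of $d^{++}-d^+$ is nonnegative.
\item[(b)] If no vertex satisfies $d^{++}(v)>d^+(v)$, then $D$ has a directed cycle all of whose vertices satisfy $d^{++}(v)=d^+(v)$.
\item[(c)] There is a random directed cycle $\Gamma$ such that, for every vertex $u$, the expected number of $v\in V(\Gamma)$ with $u\in N^{++}(v)$ is at least the expected number of $v\in V(\Gamma)$ with $u\in N^{+}(v)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take the $g$ vertices with the largest values of $d^{++}-d^+$ on the cycle of Theorem~\ref{cycle}. For (b), take that cycle itself. For (c), use the distribution in~\eqref{dual}, which exists by the minimax theorem whatever the value of $\theta$. We have $\theta\ge0$ by Lemma~\ref{syscycle}.
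\end{proof}

The number $g$ in (a) is best possible. Replace each vertex of a directed $g$-cycle by a transitive tournament on $k\ge2$ vertices. Then $d^{++}-d^+$ is zero at the last vertex of each tournament and negative everywhere else.

Three natural strengthenings of Theorem~\ref{cycle} are false. First, one cannot ask for a cycle made of $1$-Seymour vertices. In a blow-up of a directed $g$-cycle by independent sets of sizes $n_1>n_2>\dots>n_g$, in this order, the $1$-Seymour vertices form a single one of these sets.

Second, one cannot ask for an induced cycle, and in particular not for a shortest one. Take independent sets $V_1,\dots,V_5$ as in the following table, and include all arcs from $V_i$ to $V_j$ whenever $j$ is listed in the third column of row~$i$.
\[
\begin{array}{c|c|c|c|c|c}
i & |V_i| & N^+ & N^{++} & d^+ & d^{++}\\ \hline
1 & 1 & 2,5 & 3,4 & 6 & 3\\
2 & 3 & 3 & 1,4,5 & 1 & 6\\
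3 & 1 & 1,4,5 & 2 & 6 & 3\\
4 & 2 & 1 & 2,5 & 1 & 6\\
5 & 3 & 2,4 & 1,3 & 5 & 2
\end{array}
\]
An induced directed cycle meets each $V_i$ at most once. Only one pair of these sets, namely $V_2$ and $V_4$, is nonadjacent, so every induced directed cycle is a triangle. The directed triangles have types $123$, $235$ and $154$, and $d^{++}-d^+$ sums to $-1$ on each of them. On a cycle of type $1234$, which has a chord, the sum is $4$.

Third, there is no analog for Sullivan's inequality $d^{++}(v)\ge d^-(v)$, which holds at some vertex of every oriented digraph~\cite{cfz}. Take a complete binary tree of depth four, direct it away from the root, and add an arc from each of its $16$ leaves to the root. The result is strongly connected, and on every directed cycle $d^{++}$ sums to $15$ while $d^-$ sums to $20$.

Our theorem also bears on the triangle case of the Caccetta--H\"aggkvist conjecture~\cite{ch}, which asserts that minimum out-degree at least $n/3$ forces a directed triangle in an $n$-vertex oriented digraph. Theorem~\ref{snc} proves this when the minimum in-degree is at least $n/3$ as well, as conjectured by Behzad, Chartrand and Wall~\cite{bcw}. We can relax that condition to an average over cycles.

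\begin{corollary}Let $D$ be an $n$-vertex oriented digraph with minimum out-degree at least $n/3$. If the average in-degree of the vertices of each directed cycle is at least $n/3$, then $D$ contains a directed triangle.
\end{corollary}

\begin{proof}
Otherwise $d^+(v)+d^{++}(v)+d^-(v)\le n-1$ for every $v$. On the cycle of Theorem~\ref{cycle}, each of the three terms has average at least $n/3$, a contradiction.
\end{proof}

We have not been able to remove the condition on in-degrees. Let $d^{+++}(v)$ count the vertices at distance exactly three from $v$. In an oriented digraph with no sink and no directed triangle, apply Theorem~\ref{general}(a) with $A(v)$ and $B(v)$ the out-balls of radius one and two around $v$. This gives a cyclic sequence of distinct vertices, each within distance two from the previous one, over which $\sum d^{+++}\ge\sum d^+$. If one nonempty set of vertices always satisfied both this inequality and $\sum d^{++}\ge\sum d^+$, then the triangle case would follow.

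Two further questions remain open here. Seymour and Jackson conjectured that in an Eulerian oriented digraph, the inequality of Theorem~\ref{cycle} holds with the sums taken over all vertices (see~\cite{sullivan}). Our method does not reach this, since changing the weights destroys the Eulerian condition. It would also be interesting to know whether every oriented digraph without a sink has a directed cycle on which $\prod d^{++}\ge\prod d^+$.

\end{document}
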